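\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.~}}{\hfill$\Box$\par\medbreak}
\newenvironment{proofof}[1]{\smallbreak\noindent{\bf Proof of~#1.~}}
              {\hfill$\Box$\par\medbreak}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cR{{\cal R}}
\title{Periodic trajectories of billiards\\ bounded by confocal conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}\label{intro}

Fix real numbers $a>b$ and consider the confocal conics
$$
C_\la:\quad \frac{x^2}{a-\la}+\frac{y^2}{b-\la}=1 .
$$
These are ellipses for $\la<b$ and hyperbolas for $b<\la<a$. The two
coordinate axes are regarded as the degenerate conics $C_b$ and $C_a$. A
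{\em confocal table\/} is a bounded connected open set $Q\subset\bR^2$ whose
boundary is a finite union of compact arcs of these conics. The table may
have reflex corners, holes, and slits.

All segments of a billiard trajectory in $Q$ lie on lines tangent to one
conic $C_s$, the {\em caustic\/} of the trajectory. Thus the phase space
$Q\times S^1$ splits into invariant surfaces labelled by $s$. If $Q$ is an
ellipse, these surfaces are tori. The flow on a torus is governed by a single
rotation number, and periodic trajectories appear whenever this number is
rational. Dragovi\'c and Radnovi\'c \cite{DR} observed that reflex corners
produce invariant surfaces of higher genus, and called such billiards {\em
pseudo-integrable}. They proved a local Poncelet theorem and gave necessary
conditions for a trajectory to be periodic. Unique ergodicity for almost
every caustic was proved by Fr\c{a}czek, Shi, and Ulcigrai \cite{FSU} for an
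ellipse with a barrier, and by Fr\c{a}czek \cite{F} for a class of tables
called nibbled ellipses.

Invariant surfaces of higher genus also occur for billiards in rational
polygons. There periodic trajectories are known to be abundant.

\begin{theorem}[\cite{M86}, \cite{M88}, \cite{BGKT}, \cite{V}]\label{polygon}
In a rational polygon, periodic billiard trajectories are dense in the phase
space. They pass through almost every point in a dense set of directions.
For large $T$, the number of their families of length at most $T$ is at
least a constant times $T^2$.
\end{theorem}

The proof of this theorem uses the fact that all invariant surfaces of a
rational polygon are copies of one translation surface, and only the
direction of the flow varies. For a confocal table the surface itself varies
with the caustic. To our knowledge, it has remained open whether periodic
trajectories of pseudo-integrable billiards are dense. We show that they are,
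for every table.

\begin{theorem}\label{main1}
Let $Q$ be a confocal table.

(a) Periodic trajectories are dense in the phase space of the billiard in
$Q$.

(b) There is a dense $G_\delta$-set $Q_0\subset Q$ such that periodic
trajectories pass through each point of $Q_0$ in a dense set of directions.

(c) If for almost every caustic the flow is ergodic on each component of the
invariant surface, then $Q_0$ can be chosen of full measure.
\end{theorem}

By \cite{F}, the hypothesis of (c) holds for nibbled ellipses. We do not
verify it for other tables, and it is used nowhere else in the paper.

The quadratic lower bound extends as well, and it holds within any range of
caustics.

\begin{theorem}\label{main2}
Let $Q$ be a confocal table, and let $J$ be an open interval consisting of
parameters of caustics of trajectories in $Q$. Then there is $c>0$ such that,
for all large $T$, at least $cT^2$ of the conics $C_s$, $s\in J$, are
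caustics of periodic trajectories of length at most $T$.
\end{theorem}

The example of an ellipse shows that the exponent $2$ cannot be increased. We
do not prove an upper bound for general tables.

Both theorems come from a closing lemma for families of interval exchanges.
Let $\pi$ be a permutation of $\{1,\dots,d\}$ and let $l_1,\dots,l_d$ be
positive $C^1$ functions on an open interval $J$. Denote by $f_s$ the map
that rearranges intervals of lengths $l_1(s),\dots,l_d(s)$ according to
$\pi$. We call the function
$$
\tau=\sum_{i<j,\ \pi(i)>\pi(j)}(l_il_j'-l_jl_i')
$$
the {\em twist\/} of the family. For circle rotations, $\tau\ne0$ means that
the rotation number has nonzero derivative.

\begin{theorem}\label{main3}
Suppose the twist of the family $f_s$ does not vanish on $J$.

(a) If $f_{s_0}$ is minimal, then for any $\eps>0$ there is $s$ with
$|s-s_0|<\eps$ such that $f_s$ has an $\eps$-dense periodic orbit avoiding
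the endpoints of the exchanged intervals.

(b) There is $c>0$ such that, for all large $T$, the map $f_s$ has a periodic
point of period at most $T$ for at least $cT^2$ values of $s\in J$.
\end{theorem}

Since (b) applies to each subinterval, the parameters with periodic points
are dense in $J$. The hypothesis cannot be omitted, as one sees by cutting a
fixed irrational rotation at an additional moving point.

The twist is the integral, with respect to Lebesgue measure, of the function
$\partial f_s/\partial s$. Minsky and Weiss \cite{MW} studied families for
which this function has positive integral with respect to {\em every\/}
invariant measure, together with a similar condition on connections. They
showed that straight lines with this property come from horocycle orbits of
translation surfaces. Masur's theorems therefore apply to such lines. Theorem
\ref{main3} involves only one integral, and this is what allows us to treat
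tables of arbitrary shape.

Section \ref{prel} collects definitions and known facts, among them a theorem
of Vorobets \cite{V} on cylinders that almost fill a translation surface.
In Section \ref{exist} we view these cylinders as approximate periodic orbits,
close them by a change of the parameter, and prove Theorem \ref{main3}(a).
Theorem \ref{main3}(b) is proved in Section \ref{lower}. In Section
\ref{conf} we compute the twist for confocal tables and deduce Theorems
\ref{main1} and \ref{main2}.

\section{Preliminaries}\label{prel}

Given $\pi$ and positive numbers $l_1,\dots,l_d$, put $x_j=l_1+\dots+l_j$,
$x_0=0$, $L=x_d$, and $I_j=(x_{j-1},x_j)$. The {\em interval exchange\/}
$f:[0,L)\to[0,L)$ is defined on $[x_{j-1},x_j)$ by
$$
f(x)=x+\delta_j,\qquad \delta_j=\sum_{\pi(i)<\pi(j)}l_i-\sum_{i<j}l_i .
$$
It preserves Lebesgue measure. In a family, all these quantities are $C^1$
functions of $s$, and
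\begin{equation}\label{twist}
\tau=\sum_j l_j\delta_j'.
\end{equation}

The map $f$ is {\em aperiodic\/} if it has no periodic points, and {\em
minimal\/} if all its forward orbits are dense. The first return time to a
subinterval takes finitely many values. Hence for a minimal $f$ and any
$\eps>0$ there is $M$ such that any $M$ consecutive points of an orbit are
$\eps$-dense.

Consider a periodic orbit of least period $n$ that visits the open intervals
$I_{j_0},\dots,I_{j_{n-1}}$ in turn. The points with this itinerary form an
open interval $F$, on which $f^n$ is the identity. The intervals
$F,fF,\dots,f^{n-1}F$ are disjoint. Indeed, otherwise the itinerary would
have a shorter period, and the translations over that period would add up to
zero. We call the union of these intervals a {\em band}, the intervals its
{\em floors}, and their total length its {\em area}. If $f=f_s$ belongs to a
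family, the {\em drift\/} of the band is $n^{-1}\sum_k\delta'_{j_k}(s)$.

We also need an approximate version of a band. A {\em chain\/} of period
$n$, width $w$, and defect $t$ is a sequence of points $z_k$,
$k\in\bZ/n\bZ$, such that
$$
z_{k+1}=f(z_k)+t,
$$
the intervals $F_k=(z_k-w/2,z_k+w/2)$ are pairwise disjoint, and each $F_k$
lies in one of the intervals $I_j$. The $F_k$ are the {\em floors\/} of the
chain.

For translation surfaces we refer to \cite{MT}. Marked points are counted as
singular points. If a connected translation surface with at least one
singular point has no saddle connection in some direction, then every
infinite ray in this direction is dense. A {\em cylinder\/} is a maximal open
annulus filled by parallel closed geodesics, and its length is their common
length. Let the cone angles at the singular points add up to $2\pi m$. Each
side of a cylinder takes up an angle of at least $\pi$, so there are at most
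$m$ pairwise disjoint cylinders.

\begin{theorem}[{Vorobets \cite[Theorem 1.4]{V}}]\label{fill}
Let a translation surface have area $S$ and total cone angle $2\pi m>0$, and
let $0<\eps<1$. Then an area of at least $(1-\eps)S$ is covered by pairwise
disjoint cylinders, each of length at most $(8m/\eps)^{2^{3m-1}}\sqrt S$.
\end{theorem}

Finally, we recall elliptic coordinates. A point off the axes lies on one
ellipse $C_{\la_1}$ and one hyperbola $C_{\la_2}$. The numbers
$\la_1\in(-\infty,b)$ and $\la_2\in(b,a)$ are coordinates in each open
quadrant. Put $\rho(t)=|(a-t)(b-t)|^{-1/2}$. The Euclidean metric is
$$
\tfrac14(\la_2-\la_1)\bigl(\rho(\la_1)^2d\la_1^2+\rho(\la_2)^2d\la_2^2\bigr).
$$
A line making the angle $\theta$ with the normal to $C_{\la_1}$ has the
caustic parameter $s=\la_1\sin^2\theta+\la_2\cos^2\theta$. This number is
constant along the line and is preserved by reflection in any conic of the
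family. In particular, $\la_1\le s\le\la_2$ along a trajectory, and for
motion with unit speed
\begin{equation}\label{jacobi}
\frac{\rho(\la_1)\,|\dot\la_1|}{\sqrt{s-\la_1}}=
\frac{\rho(\la_2)\,|\dot\la_2|}{\sqrt{\la_2-s}}=\frac2{\la_2-\la_1}.
\end{equation}

\section{Existence of periodic orbits}\label{exist}

We begin by covering most of the interval with chains.

\begin{lemma}\label{exist1}
Let $f$ be an aperiodic exchange of $d$ intervals of total length $L$, and
let $0<\eps<1/2$. Put $c=\eps L/d$ and $C=(8d/\eps)^{2^{3d-1}}\sqrt L$. For
every large $N$ there is a finite collection of chains with pairwise disjoint
floors of total length at least $(1-2\eps)L$, each chain satisfying
$$
nw\ge c,\qquad n\le CN,\qquad n|t|\le C/N .
$$
The least of their periods tends to infinity with $N$.
\end{lemma}

\begin{proof}
In the rectangle $[0,L]\times[0,1]$ glue the vertical sides together, and
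glue $(x,1)$ to $(f(x),0)$. Declare the corners and the endpoints of the
exchanged intervals singular. We get a translation surface $X$ of area $L$
and total cone angle $2\pi d$. Stretch $X$ horizontally by the factor $N$,
compress it vertically by the same factor, and apply Theorem \ref{fill}.
Discard the cylinders of area less than $c$. As there are at most $d$
cylinders, the remaining ones have total area at least $(1-2\eps)L$.

Take one of them and view it in $X$ again. Its core curve has horizontal
displacement at most $C/N$ in absolute value. Its vertical displacement is an
integer $n$, and we choose the orientation so that $0\le n\le CN$. For large
$N$ we have $n\ge1$, since $X$ has a shortest saddle connection. Write the
horizontal displacement as $nt$. The cylinder meets the top side of the
rectangle in $n$ disjoint open intervals of a common length $w$, and its area
is $nw$. These intervals contain no singular points, so each lies in some
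$I_j$. Let $z_k$ be their midpoints, in the order in which the central curve
of the cylinder visits them. The point $f(z_k)$ is at distance at least $w/2$
from $0$ and $L$. If $N>2C/c$, then $|t|<w/2$. Hence the central curve does
not cross the vertical sides, and $z_{k+1}=f(z_k)+t$.

The number $-nt$ is a sum of $n$ of the translations $\delta_j$. It is
nonzero because $f$ is aperiodic. For bounded $n$ there are only finitely
many such sums, while $n|t|\le C/N$. This proves the last assertion.
\end{proof}

The chains just obtained satisfy
\begin{equation}\label{bounds}
nw\ge c,\qquad n^2|t|\le C^2 .
\end{equation}
In the next two statements the map and the constants $c,C$ are fixed. The
symbol $o(\cdot)$ refers to $n\to\infty$ and is uniform over all chains
satisfying (\ref{bounds}).

The following lemma says that a chain cannot pass between ergodic components
with different averages. It is proved by comparing Birkhoff sums on
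overlapping towers, an idea familiar from Masur's criterion for unique
ergodicity \cite{M92}.

\begin{lemma}\label{exist2}
Let $\varphi$ be a function constant on each $I_j$. For a chain satisfying
(\ref{bounds}) put $\Phi(k)=\sum_{0\le i<k}\varphi(z_i)$ and $p=\Phi(n)/n$.
Then
$$
\max_{0\le k\le n}|\Phi(k)-kp|=o(n).
$$
If $f$ is ergodic, then also $p=L^{-1}\int\varphi\,dx+o(1)$.
\end{lemma}

\begin{proof}
Let $S_i(x)=\sum_{0\le r<i}\varphi(f^rx)$. By Birkhoff's theorem, $S_i(x)/i$
converges almost everywhere to a bounded function $\psi(x)$. Hence there are
positive numbers $\eta_n\to0$ and sets $Z_n$ of measure at most $\eta_n$ such
that
$$
|S_i(x)-i\psi(x)|\le\eta_nn\qquad\mbox{for $x\notin Z_n$, $0\le i\le n$.}
$$
Put $\kappa=\min(1/2,\,c/(8C^2))$ and $q=\lfloor\kappa n\rfloor$. By
(\ref{bounds}), $2q|t|\le w/4$. If $|x-z_k|<w/4$, induction on $i$ gives
$$
f^ix=z_{k+i}+(x-z_k)-it\in F_{k+i}\qquad(0\le i\le2q).
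$$
Thus $S_i(x)=\Phi(k+i)-\Phi(k)$ for these $i$.

Call an integer $k\ge0$ {\em good\/} if there is $x\notin Z_n$ with
$|x-z_k|<w/4$. Choose such an $x$ and put $\psi_k=\psi(x)$. Then
\begin{equation}\label{good}
|\Phi(k+i)-\Phi(k)-i\psi_k|\le\eta_nn\qquad(0\le i\le2q).
\end{equation}
The floors are disjoint, so among any $n$ consecutive integers at most
$2\eta_n/w\le2\eta_nn/c$ fail to be good. For large $n$ this is less than
$q/4$. We can therefore choose good integers $k_0<k_1<\dots<k_r$ with
$$
k_0\le2\eta_nn/c,\qquad q/2\le k_{\nu+1}-k_\nu\le q,\qquad k_r\le n\le k_r+q.
$$
Here $r\le2n/q$ is bounded.

Apply (\ref{good}) with $k=k_\nu$ and with $k=k_{\nu+1}$ to the increment of
$\Phi$ between $k_{\nu+1}$ and $k_{\nu+1}+q$. This gives
$q|\psi_{k_{\nu+1}}-\psi_{k_\nu}|\le3\eta_nn$. Hence
$\psi_{k_\nu}=\psi_{k_0}+O(\eta_n)$ for all $\nu$. Adding up the estimates
(\ref{good}), and bounding the first $k_0$ terms trivially, we obtain
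$$
\Phi(k)=k\psi_{k_0}+O(\eta_nn)\qquad(0\le k\le n).
$$
The case $k=n$ shows that $p=\psi_{k_0}+O(\eta_n)$. Both assertions follow,
since for an ergodic map we may take $\psi$ to be the constant
$L^{-1}\int\varphi\,dx$.
\end{proof}

Now let $f_s$ be a $C^1$ family and fix $s_0$. From here on $\varphi$ is the
function equal to $\delta_j'(s_0)$ on $I_j(s_0)$. The corresponding number
$p$ is called the {\em drift\/} of a chain of $f_{s_0}$. By (\ref{twist}),
$\int\varphi\,dx=\tau(s_0)$.

\begin{proposition}\label{exist3}
Let $f_{s_0}$ be aperiodic and let $p_0>0$. Consider a chain of $f_{s_0}$
that satisfies (\ref{bounds}) and has drift $p$ with $|p|\ge p_0$. If $n$ is
large enough, then there is $s$ with $|s-s_0|\le2|t|/p_0$ such that $f_s$ has
a band of period $n$ and drift $p+o(1)$. This band contains the intervals of
radius $(1/2-o(1))w$ centered at the points $z_k$.
\end{proposition}

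\begin{proof}
Assume $s_0=0$, and let $F_k\subset I_{j_k}(0)$. The mean translation along
this itinerary is
$$
G(s)=\frac1n\sum_{k=0}^{n-1}\delta_{j_k}(s)=-t+ps+e(s),
$$
where $|e(s)|\le\max_j|\delta_j(s)-\delta_j(0)-s\delta_j'(0)|$. Thus
$e(s)/s\to0$ as $s\to0$, uniformly over all chains. We have $t\ne0$, and
$t\to0$ as $n\to\infty$. Since $G(0)=-t$ and $G(2t/p)=t+o(|t|)$, the function
$G$ has a zero $s$ between $0$ and $2t/p$. At this zero $ps=t+o(|t|)$.

Put $y_k=z_0+\sum_{i<k}\delta_{j_i}(s)$ for $0\le k\le n$, so that $y_n=y_0$.
As $z_k=z_0+\sum_{i<k}\delta_{j_i}(0)+kt$, Lemma \ref{exist2} gives
$$
y_k-z_k=s\Phi(k)-kt+o(n|t|)=k(ps-t)+o(n|t|)=o(n|t|)
$$
uniformly in $k$. By (\ref{bounds}), $n|t|\le C^2w/c$, so $y_k-z_k=o(w)$. The
endpoints of the intervals $I_j$ move by $O(|t|)=o(w)$. Hence there is a
common radius $(1/2-o(1))w$ such that the open interval of this radius about
$y_k$ lies in $F_k\cap I_{j_k}(s)$ for each $k$. These intervals are disjoint
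and $f_s$ permutes them cyclically. So they lie in a band of least period
$n$. Its drift is $G'(s)=p+o(1)$. Decreasing the radius by $o(w)$, we may
center the intervals at the points $z_k$.
\end{proof}

\begin{lemma}\label{exist4}
Let $K$ be a compact interval of parameters on which $\tau\ne0$. There are
constants $c_0,C_0,p_1>0$ with the following property. If $s_0\in K$ and
$f_{s_0}$ is aperiodic, then for every $N\ge N_0(s_0)$ some map $f_s$ has a
band of area at least $c_0$ and drift at least $p_1$ in absolute value, whose
period $n$ satisfies
$$
n\le C_0N,\qquad |s-s_0|\le\frac{C_0}{nN}.
$$
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1/2)$ so that $2\eps L\max_j|\delta_j'|\le|\tau|/2$
throughout $K$, and apply Lemma \ref{exist1} to $f_{s_0}$. The integral of
$\varphi$ over the floors of one chain is $nwp$. By the choice of $\eps$, the
sum of these integrals over all the chains is at least $|\tau(s_0)|/2$ in
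absolute value. The sum of the numbers $nw$ is at most $L$. Hence some chain
has $|p|\ge p_0$, where $p_0=\min_K|\tau|/(2L)$. For large $N$, Proposition
\ref{exist3} applies to this chain. It gives a band of area at least $c/2$
and drift at least $p_0/2$ in absolute value, with
$|s-s_0|\le2C/(p_0nN)$. The constants $c$ and $C$ of Lemma \ref{exist1} are
bounded away from $0$ and $\infty$ on $K$.
\end{proof}

\begin{proofof}{Theorem \ref{main3}(a)}
Choose $M$ so that any $M$ consecutive points of an orbit of $f_{s_0}$ are
$\eps/2$-dense. Take the chain used in the proof of Lemma \ref{exist4}. For
large $N$ we have $n\ge M$ and $M|t|<w/2$, so $z_k=f_{s_0}^kz_0+kt$ for
$k\le M$. As $N\to\infty$, we have $t\to0$ and $s\to s_0$. The periodic orbit
$y_k$ from the proof of Proposition \ref{exist3} satisfies
$\max_k|y_k-z_k|\to0$. Hence it is $\eps$-dense for large $N$. It lies in a
band, so it avoids the endpoints.
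\end{proofof}

\section{Quadratic growth of the number of periodic orbits}\label{lower}

Choose compact intervals $K$ and $K'$ of positive length, with $K$ in the
interior of $K'$ and $K'\subset J$. Let $c_0,C_0,p_1$ be the constants of
Lemma \ref{exist4} for $K$, and let $L_1=\max_{K'}L$. A band of a map $f_s$,
$s\in K'$, will be called {\em large\/} if its area is at least $c_0$ and its
drift is at least $p_1$ in absolute value. Bands with different parameters
are counted as different.

\begin{lemma}\label{lower1}
There is $C_1$ such that, for every $n\ge1$, at most $C_1n^2$ large bands
have period in $[n,2n)$.
\end{lemma}

\begin{proof}
Let $M$ bound the absolute values of the derivatives of all $x_j$ and
$\delta_j$ on $K'$. Choose $\theta>0$ so that $2M\theta<c_0/8$, and so that
$|\delta_j'(s)-\delta_j'(s')|<p_1$ whenever $s,s'\in K'$ and
$|s-s'|\le\theta$.

Let $\La$ and $\La'$ be large bands with periods in $[n,2n)$ and parameters
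$s,s'$, where $|s-s'|\le\theta/n^2$. Their floors are longer than $c_0/(2n)$.
Suppose a point $x\in\La'$ lies in the middle half of a floor of $\La$. We
claim that $s=s'$ and $\La=\La'$.

Let $k$ be the period of $\La$ and $j_0,\dots,j_{k-1}$ the itinerary of $x$
under $f_s$. The $f_s$-orbit of $x$ stays at distance at least $c_0/(8n)$
from the points $x_j(s)$. Since $kM|s-s'|<c_0/(8n)$, the point $x$ follows
the same itinerary under $f_{s'}$ for $k$ steps. Thus $f_{s'}^kx=x+D(s')$,
where $D=\sum_{i<k}\delta_{j_i}$, and $|D(s')|<c_0/(8n)$. The map $f_{s'}^k$
translates the floor of $\La'$ containing $x$ onto a floor of $\La'$. The
floors are disjoint and longer than $|D(s')|$, so $D(s')=0$. We also have
$D(s)=0$ and $|D'(s)|\ge kp_1$. By the choice of $\theta$, the derivative
$D'$ does not vanish between $s$ and $s'$. Hence $s=s'$. The two bands share
a point, so they coincide.

It follows that, in any parameter interval of length $\theta/n^2$, the middle
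halves of the floors of distinct large bands with periods in $[n,2n)$ are
disjoint subsets of $[0,L_1]$. There are therefore at most $2L_1/c_0$ such
bands. The interval $K'$ is covered by $O(n^2)$ intervals of this length.
\end{proof}

We now turn this upper bound into a lower bound by a covering argument of the
kind used in \cite[Section 5]{V}.

\begin{proofof}{Theorem \ref{main3}(b)}
If uncountably many maps $f_s$ have periodic points, then infinitely many
have a periodic point of the same period, and there is nothing to prove. So
assume that $f_s$ is aperiodic for all but countably many $s$.

For each large band of period $n\le C_0N$, take the closed interval of radius
$C_0/(nN)$ about its parameter. Let $E_N$ be the union of these intervals. By
Lemma \ref{exist4}, almost every point of $K$ belongs to $E_N$ for all large
$N$. Hence the measure of $E_N$ is at least $|K|/2$ for large $N$.

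By Lemma \ref{lower1}, the sum of $1/n$ over the large bands of period
$n\le X$ is at most $\sum_{2^i\le X}C_12^i\le2C_1X$, where $i\ge0$. Let
$\nu(N)$ be the number of large bands of period at most $C_0N$, and put
$\alpha=|K|/(16C_0C_1)$. Separating the periods below and above $\alpha N$,
we get
$$
\frac{|K|}2\le\frac{2C_0}N\Bigl(2C_1\alpha N+\frac{\nu(N)}{\alpha N}\Bigr)
=\frac{|K|}4+\frac{2C_0\,\nu(N)}{\alpha N^2}.
$$
Thus $\nu(N)\ge\alpha|K|N^2/(8C_0)$. A single map has at most $L_1/c_0$ large
bands. Taking $N=\lfloor T/C_0\rfloor$ completes the proof.
\end{proofof}

\section{Density of periodic trajectories in confocal tables}\label{conf}

We first describe the invariant surfaces in flat coordinates. Descriptions
of this kind for particular classes of tables appear in \cite{DR},
\cite{FSU}, and \cite{F}.

Let $\Sigma$ be a finite set containing $a$, $b$, the parameters of the
boundary arcs of $Q$, and both elliptic coordinates of each of their
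endpoints. A {\em cell\/} is a subset of an open quadrant given by
$\beta<\la_1<\beta'$, $\gamma<\la_2<\gamma'$, where $\beta<\beta'\le b$ and
$b\le\gamma<\gamma'$ are pairs of consecutive elements of $\Sigma$. Up to
finitely many arcs, $Q$ is a finite union of cells. Each open side of a cell
either lies in $\partial Q$ or is disjoint from it.

Fix a component $J_0$ of $(\min\Sigma,a)\setminus\Sigma$ and let $s\in J_0$.
Consider a cell in $Q$ that meets the region $\la_1<s<\la_2$. At each point
of the intersection there are four unit vectors with caustic $C_s$,
distinguished by the signs $\sigma_1,\sigma_2$ of $\dot\la_1,\dot\la_2$. Such
a cell together with a choice of signs is called a {\em rectangle\/} $R$. The
coordinates defined by
$$
du=\sigma_1\frac{\rho(\la_1)\,d\la_1}{\sqrt{s-\la_1}},\qquad
dv=\sigma_2\frac{\rho(\la_2)\,d\la_2}{\sqrt{\la_2-s}}
$$
identify the corresponding piece of the invariant surface with
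$(0,w_R)\times(0,h_R)$, where
$$
w_R(s)=\int_\beta^{\min(\beta',s)}\frac{\rho(t)\,dt}{\sqrt{s-t}},\qquad
h_R(s)=\int_{\max(\gamma,s)}^{\gamma'}\frac{\rho(t)\,dt}{\sqrt{t-s}}.
$$
We write $\beta_R$ for the lower limit $\beta$. By (\ref{jacobi}),
trajectories cross $R$ along straight segments in the direction $(1,1)$.

Suppose a trajectory reaches an open side of $R$. If this side lies on
$\partial Q$ or on the caustic, the trajectory stays in the same cell and one
sign changes. Otherwise it enters the adjacent cell, and one sign changes
exactly when the side lies on an axis. In every case the elliptic coordinate
along the side and the sign of its derivative are preserved. Hence the top of
$R$ is glued by a translation to the whole bottom of a rectangle $UR$, and
the right side of $R$ to the whole left side of a rectangle $ER$. The motion
is reversible, so $U$ and $E$ are permutations of the set of rectangles. They
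do not depend on $s\in J_0$, and
\begin{equation}\label{sides}
w_{UR}=w_R,\qquad h_{ER}=h_R .
\end{equation}
Let $\cR$ be an orbit of the group generated by $U$ and $E$. Its rectangles
form a connected translation surface, which we call a {\em component\/} of
the invariant surface. We regard all corners as singular points.

Lay out intervals of lengths $w_R+h_R$, $R\in\cR$, consecutively in a fixed
order, and let $o_R$ be their left endpoints. Represent the diagonal segment
through $(u,v)\in R$ by the number
$$
\xi=o_R+h_R+u-v .
$$
The segment ends on the top of $R$ if $\xi<o_R+w_R$, and on the right side if
$\xi>o_R+w_R$. In these two cases the next segment is represented by
$$
\xi+o_{UR}+h_{UR}-o_R\qquad\mbox{and}\qquad\xi+o_{ER}-w_R-o_R,
$$
respectively. This defines a family $f_s$, $s\in J_0$, of exchanges of
$2|\cR|$ intervals with a fixed permutation. By (\ref{twist}) and
(\ref{sides}), its twist is
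\begin{align*}
\tau&=\sum_{R\in\cR}\Bigl(w_R(o_{UR}'+h_{UR}'-o_R')+
h_R(o_{ER}'-w_R'-o_R')\Bigr)\\
&=\sum_{R\in\cR}(w_Rh_R'-h_Rw_R').
\end{align*}
A point of a band of period $n$ corresponds to a periodic billiard trajectory
that avoids all corners. The trajectory consists of $n$ straight segments, so
its length is at most $n\mathop{\rm diam}Q$.

\begin{proposition}\label{conf1}
The functions $w_R$ and $h_R$ are real analytic on $J_0$. For all but
countably many $s\in J_0$, we have $\tau(s)\ne0$ and the map $f_s$ is
minimal.
\end{proposition}

\begin{proof}
For $\beta\le b\le\gamma\le a$ put
$$
A_\beta(z)=\int_{-\infty}^\beta\frac{\rho(t)\,dt}{\sqrt{z-t}},\qquad
B_\gamma(z)=\int_\gamma^a\frac{\rho(t)\,dt}{\sqrt{t-z}},
$$
with principal branches of the roots. These functions are holomorphic off
$(-\infty,\beta]$ and $[\gamma,\infty)$, respectively. Recall the classical
identity for a cubic $P$ with real roots $e_1<e_2<e_3$: the integrals of
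$|P|^{-1/2}$ over $(-\infty,e_1)$ and over $(e_2,e_3)$ are equal. Applying it
to $P(t)=(a-t)(b-t)(s-t)$, we obtain on $J_0$
$$
w_R=\begin{cases}A_{\beta'}-A_\beta&\text{if }\beta'<s,\\
B_b-A_\beta&\text{if }\beta'>s,\end{cases}\qquad
h_R=\begin{cases}B_\gamma-B_{\gamma'}&\text{if }\gamma>s,\\
A_b-B_{\gamma'}&\text{if }\gamma<s.\end{cases}
$$
So $w_R$ and $h_R$ are analytic on $J_0$ and extend holomorphically to the
upper half-plane.

Fix $\beta_0<b$ and consider these extensions near $\beta_0$. Each $B_\gamma$
is holomorphic there. If $\beta>\beta_0$, then $A_\beta$ continues from the
upper half-plane to a full neighborhood of $\beta_0$. To see this, note that
$\rho$ is analytic near $\beta_0$, so the path of integration can be pushed
below this point. On the other hand, as $z$ decreases to $\beta_0$ along the
real axis, $A_{\beta_0}(z)$ stays bounded while
$$
A_{\beta_0}'(z)=-\frac12\int_{-\infty}^{\beta_0}
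\frac{\rho(t)\,dt}{(z-t)^{3/2}}\longrightarrow-\infty .
$$
We draw two conclusions about the continued functions as
$z\downarrow\beta_0$.

(i) If $\beta_R\ge\beta_0$, then $w_R$ is bounded. The derivative $w_R'$ is
bounded if $\beta_R>\beta_0$, and equals $-A_{\beta_0}'+O(1)$ if
$\beta_R=\beta_0$.

(ii) Every $h_R$ is holomorphic near $\beta_0$. The value $h_R(\beta_0)$
either is positive or has negative imaginary part, because
$B_\gamma(\beta_0)>B_{\gamma'}(\beta_0)$ are real and
$$
\mathop{\rm Im}A_b(\beta_0)=-\int_{\beta_0}^b
\frac{\rho(t)\,dt}{\sqrt{t-\beta_0}}<0 .
$$
In particular, no nonempty sum of the values $h_R(\beta_0)$ is zero.

First take $\beta_0=\min_{R\in\cR}\beta_R$. By (i) and (ii), the continuation
of $\tau$ equals
$$
A_{\beta_0}'(z)\sum_{\beta_R=\beta_0}h_R(z)+O(1),
$$
which is unbounded. Hence $\tau$ is not identically zero, and its zeros in
$J_0$ are isolated.

Next suppose that for some $s$ the component has a saddle connection in the
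direction $(1,1)$. By (\ref{sides}), its horizontal displacement is a sum of
widths and its vertical displacement is a sum of heights. So
\begin{equation}\label{conn}
\sum_Rn_Rw_R(s)=\sum_Rm_Rh_R(s)
\end{equation}
with nonnegative integers $n_R,m_R$, where not all $n_R$ are zero. Take
$\beta_0=\min\{\beta_R:n_R>0\}$. By (i) and (ii), the continuation of the
left side has unbounded derivative as $z\downarrow\beta_0$, and that of the
right side does not. Thus each of the countably many equations (\ref{conn})
has only isolated solutions in $J_0$. For all other $s$ there is no saddle
connection in the direction $(1,1)$, and $f_s$ is minimal.
\end{proof}

There are finitely many intervals $J_0$ and components $\cR$. Call a
parameter $s\notin\Sigma$ {\em typical\/} if $\tau(s)\ne0$ and $f_s$ is
minimal for every component. Only countably many parameters are not typical.

\begin{proofof}{Theorem \ref{main1}}
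(a) Let $O$ be a nonempty open subset of $Q\times S^1$. At a point of a cell,
any open arc of directions yields an interval of values of
$s=\la_1\sin^2\theta+\la_2\cos^2\theta$. Hence $O$ contains a point that lies
in some rectangle $R$ and has a typical parameter $s_0$. Let $\xi_0$
represent the diagonal segment through this point. The point of the phase
space depends continuously on $(s,u,v)$. So if $(s,\xi)$ is close enough to
$(s_0,\xi_0)$, the diagonal segment represented by $\xi$ for the parameter
$s$ meets $O$. Apply Theorem \ref{main3}(a) on a neighborhood of $s_0$ where
$\tau\ne0$. It provides such a pair $(s,\xi)$ with $\xi$ in a band of $f_s$.
The corresponding trajectory is periodic and meets $O$.

(b) For a nonempty open arc $V\subset S^1$, let $P_V$ be the set of $y\in Q$
with the following property: for some direction in $V$, the phase point at
$y$ lies in a rectangle, and its coordinate $\xi$ belongs to a band. Bands
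are open, and for fixed $s$ a rectangle projects homeomorphically onto an
open subset of $Q$. Hence $P_V$ is open. The proof of (a), with $O$ replaced
by a small neighborhood of the chosen point, shows that $P_V$ is dense. Let
$Q_0$ be the intersection of the sets $P_V$ over a countable base of arcs.
By Baire's theorem, $Q_0$ has the required properties.

(c) It suffices to show that each $P_V$ has full measure near any point $x$
of a cell in $Q$. By hypothesis, we can choose a direction in $V$ at $x$ that
gives a point of a rectangle $R$, with a typical parameter $s_0$ for which
$f_{s_0}$ is ergodic. Take a small closed disc $W$ about $x$. For $y\in W$
and $s$ near $s_0$, the point of $R$ over $y$ has its direction in $V$. Its
coordinate $\xi_s(y)$ is a smooth function of $(s,y)$ with nonzero gradient
in $y$.

Fix $\eps\in(0,1/2)$ and apply Lemma \ref{exist1} to $f_{s_0}$. By Lemma
\ref{exist2}, the drifts of all the chains tend to $\tau(s_0)/L\ne0$ as
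$N\to\infty$. So Proposition \ref{exist3} applies to all of them when $N$ is
large. Suppose $y\in W$ and $\xi_{s_0}(y)$ is within $(1-\eps)w/2$ of a point
$z_k$ of one of the chains. Let $s$ be the parameter that the proposition
gives for this chain. Then
$$
\xi_s(y)-\xi_{s_0}(y)=O(|t|)=o(w).
$$
Hence $\xi_s(y)$ lies in a band of $f_s$, and $y\in P_V$. The values of
$\xi_{s_0}$ not covered by this argument have measure at most $3\eps L$.
Since $\eps$ is arbitrary, $\xi_{s_0}(W\setminus P_V)$ has measure zero. The
map $\xi_{s_0}$ is a submersion, so $W\setminus P_V$ has measure zero too.
\end{proofof}

\begin{proofof}{Theorem \ref{main2}}
Choose a typical $s_0\in J$ and a component of the invariant surface with
caustic $C_{s_0}$. On a neighborhood of $s_0$ in $J$, the twist of the
corresponding family does not vanish. Apply Theorem \ref{main3}(b) there.
A periodic point of an interval exchange is contained in a half-open interval
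of points of the same period, so a map with a point of period $n$ has a band
of period $n$. This band gives a periodic trajectory with caustic $C_s$ and
of length at most $n\mathop{\rm diam}Q$. The theorem follows.
\end{proofof}

\end{document}
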